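\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\An}{\mathrm{an}}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\ddc}{\mathrm{dd}^{\mathrm{c}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Lbar}{\overline{\mathcal L}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\usc}{usc}
\DeclareMathOperator{\Ric}{Ric}

\title{Transcendental non-Archimedean metrics on compact complex spaces}
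\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Darvas, Xia and Zhang used test curves to define non-Archimedean metrics for pseudoeffective classes on compact K\"ahler manifolds. For algebraic classes on projective manifolds, they identified these with the psh functions on the Berkovich space. We prove this identification for every pseudoeffective class on every unibranch compact K\"ahler space. More generally, it holds for forms that need not be closed, on unibranch spaces with two-sided bounds on Monge--Amp\`ere volumes, a condition satisfied by all compact surfaces. Without unibranchness the identification fails, and we describe the psh functions by descent from a resolution. We also show that an arbitrary irreducible compact complex space has the envelope property if and only if it is unibranch.
\end{abstract}

\tableofcontents

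\section{Introduction and results}

The variational approach to K-stability passes back and forth between rays of plurisubharmonic (psh) potentials and functions on a space of valuations. On projective varieties the second kind of object is governed by the pluripotential theory of Boucksom--Jonsson \cite{BJ22}. Darvas--Xia--Zhang \cite{DXZ23} built a space $\PSH^{\NA}(X,\theta)$ out of the first kind alone, for any pseudoeffective class $\{\theta\}$ on a compact K\"ahler manifold $X$. Their main theorem \cite[Theorem~1.1]{DXZ23} says that the two theories agree when $X$ is smooth and projective and $\{\theta\}$ lies in the real N\'eron--Severi group.

In this paper we remove the smoothness, the projectivity and the algebraicity from that theorem, and we weaken the K\"ahler assumption.

\paragraph{The comparison theorem.}
Let $X$ be an irreducible reduced compact complex space of dimension $n\geq1$, with a Hermitian form $\omega$ and a resolution $\pi:Y\to X$. We call $X$ \emph{unibranch} if it is locally irreducible; normal spaces are examples. Let $\theta$ be a smooth real $(1,1)$-form, not necessarily closed. It is \emph{pseudoeffective} if $(\theta+\varepsilon\omega)$-psh functions exist for all $\varepsilon>0$.

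An element $\psi\in\PSH^{\NA}(X,\theta)$ is a compatible system of $\cI$-maximal test curves $\{\psi^\varepsilon_\tau\}_{\tau<\tau^+}$ for the forms $\theta+\varepsilon\omega$. Its Lelong numbers define a function on the set $X^{\Div}$ of divisorial valuations, independent of $\varepsilon$:
\[
\psi^{\An}(t\ord_F):=\sup_{\tau<\tau^+}\big(\tau-t\,\nu(\psi_\tau^\varepsilon,F)\big).
\]
On the other side, $X^{\Div}$ has a compactification $X^{\An}$ by semivaluations on coherent ideals, following Mesquita-Piccione \cite{MP24}. We let $\PSH(X^{\An},\theta)$ be the set of decreasing limits of piecewise linear functions on $X^{\An}$ that satisfy a nefness condition (Definition~\ref{def:psh}). In the algebraic case these are the Berkovich space and the psh functions of \cite{BJ22}.

In place of a K\"ahler metric we use a condition of Guedj--Lu \cite{GL22}. For a Hermitian form $\omega_Y$ on $Y$, it reads
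\begin{equation}\tag{V}\label{eq:V}
0<\inf_\varphi\int_Y(\omega_Y+\ddc\varphi)^n\leq\sup_\varphi\int_Y(\omega_Y+\ddc\varphi)^n<\infty,
\end{equation}
where $\varphi$ runs over the bounded $\omega_Y$-psh functions. By \cite[Theorem~A]{GL22}, this depends neither on $\omega_Y$ nor on the smooth bimeromorphic model. It holds when $X$ is K\"ahler or in the Fujiki class. It also holds whenever $n\le2$, as one sees using a Gauduchon metric.

\begin{theorem}(=Theorem~\ref{thm:comparison})\label{main1}
Suppose that $X$ is unibranch and satisfies \eqref{eq:V}. For every pseudoeffective $\theta$, the map $\psi\mapsto\psi^{\An}$ gives an isomorphism of ordered sets
\[
\PSH^{\NA}(X,\theta)\xrightarrow{\ \sim\ }\PSH(X^{\An},\theta).
\]
\end{theorem}

The closest transcendental result is due to Mesquita-Piccione \cite[\S5]{MP24}, who compared the two theories for a K\"ahler class on a compact K\"ahler manifold. Test curves on unibranch K\"ahler spaces were studied by Xia \cite{Xia23}.

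We do not know whether \eqref{eq:V} can be dropped from Theorem~\ref{main1}. It is not automatic, since the upper bound fails on a Hopf threefold \cite{XZ26}. It is used only for surjectivity: the map is a well-defined order embedding for every unibranch $X$.

\paragraph{The envelope property.}
Our second result needs no global hypothesis.

\begin{theorem}(=Theorem~\ref{thm:envelope})\label{main2}
An irreducible reduced compact complex space $X$ is unibranch if and only if, for every $\theta$, each increasing net in $\PSH(X^{\An},\theta)$ that is bounded above converges pointwise on $X^{\Div}$ to an element of $\PSH(X^{\An},\theta)$.
\end{theorem}

For projective varieties and algebraic classes this is the envelope conjecture \cite[Conjecture~5.14]{BJ22}, together with its converse \cite[Theorem~5.12]{BJ22}. Over $\mathbb C$ the smooth case is in \cite{BJ24,DXZ23}. The singular case was settled recently by Wu \cite{Wu26} and Fang--Han--Xia \cite{FHX26}, the latter in all characteristics. For a K\"ahler class on a manifold, continuity of envelopes is due to Mesquita-Piccione--Witt Nystr\"om \cite{MW25}.

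\paragraph{Arbitrary singularities.}
If $X$ is not unibranch, then $\psi^{\An}$ need not be psh, even for $\theta=\omega$ (Proposition~\ref{prop:sharp}). So the hypothesis on the singularities in Theorem~\ref{main1} is optimal. One can still say which psh functions of a resolution come from $X$.

\begin{theorem}(=Theorem~\ref{thm:descent})\label{main3}
Suppose that $X$ satisfies \eqref{eq:V}. A function $\varphi:X^{\An}\to[-\infty,\infty)$ is $\theta$-psh if and only if $\varphi\circ\pi$ is $\pi^*\theta$-psh on $Y^{\An}$ and $\varphi$ lies below some element of $\PSH(X^{\An},\theta)$. When $\pi^*\theta$ is nef, the first condition suffices.
\end{theorem}

\paragraph{Ideas of the proofs.}
To show that $\psi^{\An}$ is psh, one has to approximate potentials from above by ideals that live on $X$. Demailly's method \cite{Dem92} only gives ideals on $Y$. The arguments of \cite{Wu26,FHX26} use norms along finite projections, which are not globally available here. Instead we take the determinant of a matrix-valued Bergman kernel, a metric version of a Fitting ideal. This captures only a fixed fraction of the singularity. The fraction does not deteriorate when the construction is repeated, so iteration captures all of it (Section~\ref{sec:approx}).

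For surjectivity, a decreasing limit of Lelong number data must be realized by a single potential. We do this in Section~\ref{sec:main}, adapting an envelope argument of Darvas--Di Nezza--Lu \cite{DDL21} to a setting where total masses are not cohomological.

\section{Preliminaries}

\subsection{Potentials, ideals and Lelong numbers}

The letters $\gamma,\theta$ denote smooth real $(1,1)$-forms on $X$, and $\ddc=\sqrt{-1}\partial\bar\partial/2\pi$. By Hironaka's theorem we can take $\pi:Y\to X$ to be the blow-up of a coherent ideal $I$. Write $I\cO_Y=\cO_Y(-E)$. After replacing $I$ by a power, we have $\pi_*\cO_Y(-jE)=I^j$ for all $j\geq1$.

We let $\PSH(X,\gamma)$ be the set of quasi-psh functions $u$ \emph{on $Y$} with $\pi^*\gamma+\ddc u\geq0$. It does not depend on the resolution. If $X$ is unibranch and $\gamma$ has local potentials, it consists of the pull-backs of the usual $\gamma$-psh functions \cite[\S1]{Dem85}. We write $u\preceq u'$ for $u\leq u'+O(1)$.

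\paragraph{Semivaluations.}
A semivaluation is a map $v$ from the nonzero coherent ideals of $X$ to $[0,\infty]$ such that $v(\cO_X)=0$, $v(\fa\mathfrak b)=v(\fa)+v(\mathfrak b)$ and $v(\fa+\mathfrak b)=\min\{v(\fa),v(\mathfrak b)\}$. The set $X^{\Div}$ consists of all $t\ord_F$, with $t\in\mathbb R_{\geq0}$ and $F$ a prime divisor on a smooth modification of $X$. The choice $t=0$ gives $v_{\triv}$.

We define $X^{\An}$ as the closure of $X^{\Div}$ for pointwise convergence. It is compact. If $X$ is projective it is the Berkovich analytification, and if $X$ is normal it contains every semivaluation \cite[Theorem~B]{MP24}. The map $\pi:Y^{\An}\to X^{\An}$ identifies $Y^{\Div}$ with $X^{\Div}$, so it is onto.

For $u$ quasi-psh on $Y$, put $u^{\An}(t\ord_F):=-t\nu(u,F)$, where $\nu(u,F)$ is the generic Lelong number along $F$.

\paragraph{Analytic singularities.}
Let $\fa\subseteq\cO_X$ be a nonzero coherent ideal and $c\in\mathbb Q_{>0}$. A function $g$ on $Y$ has \emph{type} $(\fa,c)$ if locally $g=c\log\sum|f_\nu\circ\pi|^2+O(1)$, where the $f_\nu$ generate $\fa$. These functions form a set $\cA(X)$, stable under finite maxima and positive rational combinations. The set $\cA(Y)\supseteq\cA(X)$ is defined using ideals of $Y$.

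For $g\in\cA(X)$, the function $g^{\An}(v)=-c\,v(\fa)$ is continuous on $X^{\An}$. The \emph{divisors of $g$} are the components of the divisor of $\fa$ on a chosen log resolution. Working on such a resolution, one sees that for $g,g'\in\cA(X)$,
\begin{equation}\label{eq:dict}
g'\preceq g\iff g'^{\An}\leq g^{\An}\text{ on }X^{\An}\iff g'^{\An}\leq g^{\An}\text{ at the divisors of }g .
\end{equation}
For a function $h$ on $X^{\Div}$, we write $h\ll g$ if $h\leq(1+\delta)g^{\An}$ for some $\delta>0$. In that case $h<g^{\An}$ at the finitely many divisors of $g$. Hence $g'\preceq g$ as soon as $g'^{\An}$ is close enough to $h$ at these divisors.

We use the following standard facts \cite{Dem92,Dem12,BFJ08}. Here $\cI(u)\subseteq\cO_Y$ is the multiplier ideal, defined by local integrability of $|f|^2e^{-u}$.

\smallskip\noindent(A) Let $u\in\PSH(X,\gamma)$ and let $b_m\in\cA(Y)$ have type $(\cI(mu),1/m)$. Then $u\preceq b_{km}\preceq b_m$ for all $k,m\geq1$, and $b_m^{\An}\to u^{\An}$ on $X^{\Div}$. Given $\varepsilon>0$, for large $m$ one can choose $b_m$ to be $(\pi^*\gamma+\varepsilon\omega_Y)$-psh and \emph{neat}. The latter means that on a log resolution, $\ddc b_m$ is the sum of a $\mathbb Q$-divisor and a smooth form.

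\smallskip\noindent(B) For each $F$, the function $\nu(\cdot,F)$ is bounded and $L^1$-upper semicontinuous on $\PSH(X,\gamma)$. With Choquet's lemma, this gives $(\usc\sup_iu_i)^{\An}=\sup_iu_i^{\An}$ for any family of functions $u_i\le0$ in $\PSH(X,\gamma)$.

\smallskip\noindent(C) On every smooth modification $\mu:X'\to X$ there is a quasi-psh $\rho$ such that $\mu^*\omega+\ddc\rho$ dominates a Hermitian form. On $Y$ one can take $\rho$ of type $(I,c)$.

\smallskip
We introduce three sets of functions on $X^{\Div}$, where closures are taken for pointwise convergence:
\begin{gather*}
\cL(\gamma):=\{u^{\An}:u\in\PSH(X,\gamma)\},\\
\cL^+(\theta):=\bigcap_{\varepsilon>0}\cL(\theta+\varepsilon\omega),\qquad
\Lbar(\theta):=\bigcap_{\varepsilon>0}\overline{\cL(\theta+\varepsilon\omega)}.
\end{gather*}

\begin{lemma}\label{lem:L}
(i) These three sets are convex and stable under pointwise suprema.\\
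(ii) $\cL^+(\theta)$ and $\Lbar(\theta)$ do not change when $(X,\theta)$ is replaced by $(X',\mu^*\theta)$, for a smooth modification $\mu:X'\to X$.\\
(iii) Let $h\in\Lbar(\theta)$, $\varepsilon>0$, and let $S\subset X^{\Div}$ be finite. There is $u\in\PSH(X,\theta+\varepsilon\omega)$ with $h\leq u^{\An}$ on $X^{\Div}$ and $u^{\An}\leq h+\varepsilon$ on $S$.
\end{lemma}

\begin{proof}
For $\cL$ and $\cL^+$, (i) follows from (B). The set $\Lbar(\theta)$ is then closed, convex and stable under finite maxima, hence under suprema.

In (ii) one inclusion is clear. If $h\in\cL^+(\mu^*\theta)$, then (C) gives $h+\delta\rho^{\An}\in\cL(\theta+\varepsilon\omega)$ for all $0<\delta\leq\varepsilon$. These functions increase to $h$ as $\delta\searrow0$, so $h\in\cL(\theta+\varepsilon\omega)$. The same argument applies to the closures.

For (iii), let $u^{\An}$ be the supremum of all $f\in\cL(\theta+\varepsilon\omega)$ with $f\leq h+\varepsilon$ on $S$. For any $v\in X^{\Div}$ there are such $f$ arbitrarily close to $h$ on $S\cup\{v\}$. Hence $u^{\An}(v)\geq h(v)$.
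\end{proof}

\subsection{Test curves}

For $h\in\cL(\gamma)$ set
\[
P_\gamma[h]:=\usc\sup\{w\in\PSH(X,\gamma):w\leq0,\ w^{\An}\leq h\}.
\]
By (B) we have $P_\gamma[h]^{\An}=h$. By the valuative description of multiplier ideals \cite{BFJ08}, $P_\gamma[u^{\An}]$ is the envelope $P_\gamma[u]_{\cI}$ of \cite{DXZ23}.

By a \emph{curve} we mean a concave decreasing family of functions indexed by $\tau\in(-\infty,\tau^+)$, for some $\tau^+\in\mathbb R$. Curves are ordered pointwise, with the value $-\infty$ understood for $\tau\geq\tau^+$. An \emph{$\cI$-maximal test curve} for $\gamma$ is a curve $\{\psi_\tau\}_\tau$ in $\PSH(X,\gamma)$ with $\psi_\tau=P_\gamma[\psi_\tau^{\An}]$.

\begin{definition}
$\PSH^{\NA}(X,\theta)$ is the projective limit, as $\varepsilon\searrow0$, of the sets of $\cI$-maximal test curves for $\theta+\varepsilon\omega$. The transition map for $\varepsilon<\varepsilon'$ is $\psi_\tau\mapsto P_{\theta+\varepsilon'\omega}[\psi_\tau^{\An}]$.
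\end{definition}

On a K\"ahler manifold this is the space of \cite{DXZ23}. There the value at $\tau^+$ is determined by the other values. The positive mass required there is automatic in the limit, by monotonicity of masses \cite{WN19} and the inequality $\psi_\tau^{\varepsilon}\geq\psi_\tau^{\varepsilon/2}$.

The map $h\mapsto P_\gamma[h]$ is increasing and concave. Hence $h_\tau=(\psi^\varepsilon_\tau)^{\An}$ and $\psi_\tau^\varepsilon=P_{\theta+\varepsilon\omega}[h_\tau]$ define an isomorphism of ordered sets
\begin{equation}\label{eq:curves}
\PSH^{\NA}(X,\theta)\simeq\{\text{curves in }\cL^+(\theta)\}.
\end{equation}
For a curve $\{h_\tau\}_\tau$ in $\Lbar(\theta)$, put $\check h:=\sup_\tau(h_\tau+\tau)$ on $X^{\Div}$. Under \eqref{eq:curves} this is $\psi^{\An}$. Legendre duality recovers the curve:
\begin{equation}\label{eq:legendre}
\tau^+=\check h(v_{\triv}),\qquad h_\tau(v)=\inf_{t>0}t^{-1}\big(\check h(tv)-\tau\big).
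\end{equation}

\subsection{Psh functions on the space of semivaluations}

Let $g\in\cA(X)$ have type $(\fa,c)$. We call $g$ \emph{$\gamma$-nef} if there is a log resolution $\mu:X'\to X$, with $\fa\cO_{X'}=\cO_{X'}(-D)$, on which $\mu^*\gamma-cD$ is nef. This means that for every Hermitian form $\omega'$ on $X'$, some smooth metric on $\cO_{X'}(D)$ has curvature $\Theta$ with $\mu^*\gamma-c\Theta\geq-\omega'$.

By Lemma~\ref{lem:L}(ii), a $\gamma$-nef $g$ satisfies $g^{\An}\in\cL^+(\gamma)$. Bounded quasi-psh functions can be smoothed with arbitrarily small loss of positivity \cite{Dem92}. Hence every element of $\cA(X)\cap\PSH(X,\gamma)$ is $\gamma$-nef, and so is every finite maximum of $\gamma$-nef functions.

\begin{definition}\label{def:psh}
Let $\mathcal H(\gamma)$ be the set of finite maxima $\max_j(g_j^{\An}+\lambda_j)$, where the $g_j\in\cA(X)$ are $\gamma$-nef and $\lambda_j\in\mathbb Q$. A function $\varphi\not\equiv-\infty$ on $X^{\An}$ belongs to $\PSH(X^{\An},\theta)$ if it is the pointwise limit of a decreasing net $\varphi_i\in\mathcal H(\theta+\varepsilon_i\omega)$ with $0<\varepsilon_i\to0$.
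\end{definition}

\begin{remark}\normalfont
Let $X$ be projective, let $\theta$ represent a real N\'eron--Severi class, and take $\omega$ in an ample class. Then Definition~\ref{def:psh} agrees with \cite[Definition~4.1]{BJ22}. Indeed, for $s\in H^0(X,mL)$ the function $m^{-1}\log|s|$ comes from a $\gamma$-nef element whenever $\{\gamma\}-c_1(L)$ is ample. Conversely, let $g$ of type $(\fa,c)$ be $\gamma$-nef, with $\gamma=\theta+\varepsilon\omega$. On the blow-up of $\fa$, the class $L-c'D$ is ample for suitable rational $(L,c')$ arbitrarily close to $(\{\gamma\},c)$. So $\cO(mL)\otimes\fa^{mc'}$ is globally generated for sufficiently divisible $m$, and $g^{\An}$ is a generically finite Fubini--Study function for $(c/c')L$.
\end{remark}

\begin{lemma}\label{lem:hat}
Let $\varphi\not\equiv-\infty$ be the limit of a decreasing net of finite maxima $\varphi_i=\max_j(g_{ij}^{\An}+\lambda_{ij})$, with $g_{ij}\in\cA(X)$ and $\lambda_{ij}\in\mathbb Q$. For $\tau<\tau^+:=\varphi(v_{\triv})$ and $v\in X^{\An}$, put $\hat\varphi_\tau(v):=\inf_{t>0}t^{-1}(\varphi(tv)-\tau)$.\\
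(i) $\{\hat\varphi_\tau\}_\tau$ is a curve, and $\varphi=\sup_{\tau\in\mathbb Q,\,\tau<\tau^+}(\hat\varphi_\tau+\tau)$ on $X^{\An}$.\\
(ii) For rational $\tau$, $\hat\varphi_\tau$ is a decreasing limit of functions $g^{\An}$ with $g\in\cA(X)$.\\
(iii) If $\varphi'$ is another such limit and $\varphi\leq\varphi'$ on $X^{\Div}$, then $\varphi\leq\varphi'$ on $X^{\An}$.\\
(iv) If $\varphi\in\PSH(X^{\An},\theta)$, then $\hat\varphi_\tau|_{X^{\Div}}\in\Lbar(\theta)$ for all $\tau<\tau^+$.
\end{lemma}

\begin{proof}
The function $t\mapsto\varphi(tv)$ is convex, decreasing and at most $\tau^+$ on $(0,\infty)$. So it is either identically $-\infty$, or it has a supporting line at $t=1$ whose intercept is at most $\tau^+$. This gives (i).

Clearly $\hat\varphi_{i,\tau}\searrow\hat\varphi_\tau$. By linear programming duality,
\[
\hat\varphi_{i,\tau}=\max\Big\{\sum_jc_jg_{ij}^{\An}:\ c_j\geq0,\ \sum_jc_j=1,\ \sum_jc_j\lambda_{ij}\geq\tau\Big\},
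\]
with $0\cdot(-\infty)=0$. It is enough to use the vertices of this polytope, which are rational when $\tau$ is. This gives (ii). Together with Lemma~\ref{lem:L}(i) and the bound in (B), it also gives (iv).

For (iii), fix a rational $\tau<\varphi(v_{\triv})$ and an index $i'$. On $X^{\Div}$ we have $\inf_i\hat\varphi_{i,\tau}\leq\hat\varphi'_{i',\tau}$. By \eqref{eq:dict}, for each rational $\delta\in(0,1)$ we get $\hat\varphi_{i,\tau}\leq(1-\delta)\hat\varphi'_{i',\tau}$ on $X^{\An}$ when $i$ is large. Hence $\hat\varphi_\tau\leq\hat\varphi'_\tau$ on $X^{\An}$, and we conclude by (i).
\end{proof}

We call $h:X^{\Div}\to\mathbb R$ \emph{approximable} if, for every $\varepsilon>0$ and every finite $S\subset X^{\Div}$, there is a $(\theta+\varepsilon\omega)$-nef $g\in\cA(X)$ with $h\leq g^{\An}$ on $X^{\Div}$ and $g^{\An}\leq h+\varepsilon$ on $S$.

\begin{lemma}\label{lem:extend}
Let $\{h_\tau\}_\tau$ be a curve in $\Lbar(\theta)$. Suppose that $h_\tau$ is approximable for rational $\tau$, and that all $h_\tau$ lie below one approximable function $h'$. Then $\check h$ extends to an element of $\PSH(X^{\An},\theta)$.
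\end{lemma}

\begin{proof}
For approximable $h$, let $\mathcal D_k(h)$ be the set of $(\theta+\omega/k)$-nef $g\in\cA(X)$ with $h\ll g$. Multiplying approximants by a rational number slightly less than $1$, we find elements of $\mathcal D_k(h)$ arbitrarily close to $h$ on any finite set. By \eqref{eq:dict}, they can be chosen below any finitely many given $g$ with $h\ll g$.

Let $T_k:=2^{-k}\mathbb Z\cap[-k,\tau^+)$. Consider all pairs $(k,\phi)$ with
\[
\phi=\max\Big\{g'^{\An}-k,\ \max_{\tau\in T_k}\big(g_\tau^{\An}+\tau+2^{-k}\big)\Big\},\qquad g'\in\mathcal D_k(h'),\quad g_\tau\in\mathcal D_k(h_\tau).
\]
Then $\phi\in\mathcal H(\theta+\omega/k)$, and $\phi\geq\check h$ on $X^{\Div}$. Order the pairs by increasing $k$ and decreasing $\phi$.

This order is directed. Indeed, let $k'\geq k$ and $\sigma\in T_{k'}$. If $\sigma<-k$, then $h_\sigma\ll g'$ and $\sigma+2^{-k'}\leq-k$. Otherwise $\tau\leq\sigma<\tau+2^{-k}$ for some $\tau\in T_k$, and then $h_\sigma\ll g_\tau$ and $\sigma+2^{-k'}\leq\tau+2^{-k}$. So every term at level $k'$ can be chosen below $\phi$, and this can be done for two given pairs at once.

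Finally, given $v\in X^{\Div}$ and $k$, we can arrange $\phi(v)\leq\max\{-k,\check h(v)+2^{1-k}\}$. So the limit of the net equals $\check h$ on $X^{\Div}$.
\end{proof}

\section{Approximation by ideals of the singular space}\label{sec:approx}

In this section $X$ is arbitrary. We fix $u\in\PSH(X,\gamma)$ and let $b_m$ be as in (A). The indices $m,k$ run through the factorials. An \emph{arc} is a holomorphic germ $\alpha:(\mathbb C,0)\to Y$, possibly constant. Put
\[
\lambda_u(\alpha):=\lim_m\tfrac1m\ord_\alpha\cI(mu)\in[0,\infty].
\]
The limit is increasing by (A). This is a version for arcs of the trace operator of Darvas--Xia \cite{DX24}. We say that $u$ has \emph{matching traces} if $\lambda_u(\alpha)$ depends only on $\pi\circ\alpha$. Our goal is the following.

\begin{theorem}\label{thm:approx}
Suppose that $u$ has matching traces. For every $\varepsilon>0$ and every finite $S\subset X^{\Div}$, there is $g\in\cA(X)\cap\PSH(X,\gamma+2\varepsilon\omega)$ with $u\preceq g$, and $g^{\An}\leq u^{\An}+2\varepsilon$ on $S$.
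\end{theorem}

\subsection{Charts and fibres}

Fix $\varepsilon$ and put $\gamma_1:=\gamma+\varepsilon\omega$. Choose finitely many charts $U_i''\Subset U_i'\Subset U_i\Subset\Omega_i$, cut out on $X$ by concentric balls in local embeddings, such that the $U_i''$ cover $X$. We take them so small that near $\overline\Omega_i$ there are generators $p_0,\dots,p_s$ of $I$ and a smooth function $\phi_i$ with $\gamma\leq\ddc\phi_i\leq\gamma_1$. We may use the same $s\geq1$ in all charts. Then $\pi^{-1}(\Omega_i)\subseteq\Omega_i\times\mathbb P^s$, and we view the fibres $Y_x:=\pi^{-1}(x)$ inside $\mathbb P^s$.

Let $S_j$ be the space of forms of degree $j$ in $T_0,\dots,T_s$. Substituting $T=p$ gives a surjection $\sigma_i:\cO_X\otimes S_j\to I^j$, whose kernel we denote by $\cR_j$. Put $\rho_i:=\log\sum|p_\nu|^2+|x|^2$, and fix a smooth volume form $dV$ on $Y$. We fix $l$ so large that in each chart:

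\smallskip\noindent(a) every $Y_x$ is the common zero set of the forms $R(x)$, for $R\in\cR_l$;

\noindent(b) $l\,\ddc\rho_i+\Ric(dV)\geq0$;

\noindent(c) for all $m$, the sheaf $\cI(mu)(-lE)$ is generated by its sections over $\pi^{-1}(\Omega_i)$.

\smallskip
Conditions (a) and (b) hold for all large $l$. For (c), apply Nadel vanishing on the weakly pseudoconvex K\"ahler manifold $\pi^{-1}(\Omega_i)$ with weight $m(u+\phi_i)+j\rho_i$. It gives $R^q\pi_*(\cI(mu)(-jE))=0$ for $q>0$ and $j\geq j_0$, with $j_0$ independent of $m$. Relative Castelnuovo--Mumford regularity (cf.\ \cite[Example~1.8.24]{Laz04}) then gives (c) for $l\geq j_0+s$.

\begin{proposition}\label{prop:unibranch}
If $X$ is unibranch, then $u$ has matching traces.
\end{proposition}

\begin{proof}
Let $x(t)$ be the projection of an arc, lying in some $U_i$. Let $\mathbb K$ be the algebraically closed field of convergent Puiseux series. Let $V\subseteq\mathbb P^s(\mathbb K)$ be the zero set of the forms $R(x(t))$, for $R\in\cR_l$. Its points are the ramified lifts of $x(t)$ to $Y$. Measuring orders with respect to $t$, we view $\lambda_u$ as a function on $V$, and we must show that it is constant.

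A splitting of $V$ into two disjoint nonempty closed sets would specialize, through the Nullstellensatz identities, to a splitting of $Y_{x(t)}$ for small $t\neq0$. These fibres are connected because $X$ is unibranch. So $V$ is connected, and it suffices to prove $\lambda_u(y')\geq\lambda_u(y)$ for $y,y'$ in one irreducible component $W$.

Normalize homogeneous coordinates to have minimal order zero. By (c) and $\pi_*\cO_Y(-lE)=I^l$, for each $m$ there are finitely many forms $P_{m,\nu}\in S_l\otimes\mathbb K$ such that
\[
\ord_z\cI(mu)=\min_\nu\ord P_{m,\nu}(z),\qquad z\in V.
\]
Let $C<\lambda_u(y)$. For some $m$ the set $N:=\{z\in W:\ord_z\cI(mu)>mC\}$ contains $y$. It is open for the valuation topology, hence Zariski dense in $W$. Therefore evaluation at $y'$, as a functional on $S_l\otimes\mathbb K$, is a linear combination of the evaluations at finitely many points of $N$. Applying this to $P_{k,\nu}$ with $k\geq m$ gives $\ord_{y'}\cI(ku)\geq kC-O(1)$ as $k\to\infty$. Thus $\lambda_u(y')\geq C$.
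\end{proof}

\begin{lemma}\label{lem:fibre}
Suppose that $u$ has matching traces. Given $m$ and $\delta>0$, for every large $k$ there is a constant $C$ such that $(1+\delta)b_k(y)\leq b_m(y')+C$ whenever $\pi(y)=\pi(y')$.
\end{lemma}

\begin{proof}
Let $W$ be a resolution of an irreducible component of $Y\times_XY$, with projections $f,f':W\to Y$. We may assume that the pull-back of $\cI(mu)$ by $f'$ is zero or the ideal of a divisor. We need $(1+\delta)b_k\circ f\preceq b_m\circ f'$.

In the first case, we compare the constant arcs at $f(w)$ and $f'(w)$. This shows that for each $w\in W$, some $\cI(ku)$ vanishes at $f(w)$. By Baire's theorem, $b_k\circ f\equiv-\infty$ for large $k$.

In the second case, let $F$ be a component of the divisor. An arc transverse to $F$ at a very general point computes the orders along $F$ of the pull-backs of all the $\cI(ku)$. So
\[
\lim_k\tfrac1k\ord_Ff^*\cI(ku)\geq\tfrac1m\ord_Ff'^*\cI(mu)>0.
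\]
There are finitely many $F$, so the claim follows as in \eqref{eq:dict}.
\end{proof}

Put $L:=(s+1)l$ and $r:=\dim S_L$. Monomials are declared orthonormal, and $T^J$ will run over those of degree $L-l$. In each chart choose finitely many generators $R_\beta$ of $\cR_L$ over $U_i$. For $\xi\in S_L^*$ write $|\xi R(x)|^2:=\sum_\beta|\xi(R_\beta(x))|^2$.

By generic flatness \cite{Fri67} there are analytic subsets $X=Z_0\supseteq Z_1\supseteq\dots\supseteq Z_{n+1}=\emptyset$ such that $\pi^{-1}(Z_d)\to Z_d$ is flat, hence open, over $Z_d\setminus Z_{d+1}$. Let $\zeta_d\le0$ be a function on $X$ of type $(I_{Z_d},1)$.

\begin{lemma}\label{lem:loj}
There are an integer $K\geq r$ and a constant $C$ with the following property. Let $x\in Z_d\cap\overline{U_i''}$, and let $q_\nu\in S_l$ be finitely many forms with $\sum\|q_\nu\|^2\leq1$. Then the Hermitian form
\[
\xi\mapsto|\xi R(x)|^2+\sum_{\nu,J}|\xi(q_\nu T^J)|^2
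\]
on $S_L^*$ has determinant at least $C^{-1}\mathfrak m(x,q)^K$, where
\[
\mathfrak m(x,q):=e^{\zeta_{d+1}(x)}\min_{[T]\in Y_x,\ |T|=1}\ \sum_\nu|q_\nu(T)|^2 .
\]
\end{lemma}

\begin{proof}
Both quantities depend on the family only through $\sum q_\nu\otimes\bar q_\nu$, so we may assume that it has $\dim S_l$ members. Then $(x,q)$ ranges over a compact semianalytic set. We may also replace $e^{\zeta_{d+1}}$ by a comparable real analytic function. Now the determinant and $\mathfrak m$ are subanalytic. They are also continuous: the minimum is bounded, and it is continuous over $Z_d\setminus Z_{d+1}$ by properness and openness.

Suppose $\mathfrak m(x,q)\neq0$. By (a), the $q_\nu$ and the values at $x$ of $\cR_l$ have no common zero in $\mathbb P^s$. Then $s+1$ general combinations of them form a regular sequence, so they generate all forms of degree greater than $(s+1)(l-1)$. Since $S_{L-l}\cdot\cR_l\subseteq\cR_L$, the determinant is nonzero. The lemma now follows from the \L ojasiewicz inequality for continuous subanalytic functions on a compact set \cite[Theorem~6.4]{BM88}.
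\end{proof}

\subsection{Determinants of Bergman kernels}

Let $H_i=H_{i,m}$ be the Hilbert space of holomorphic functions on $\pi^{-1}(U_i)$ with
\[
\|f\|_i^2:=\int_{\pi^{-1}(U_i)}|f|^2e^{-W_i}\,dV<\infty,\qquad W_i:=m(u+\phi_i)+L\rho_i .
\]
Its elements are sections of $\pi_*(\cI(mu)(-LE))\subseteq I^L$ over $U_i$.

\begin{lemma}\label{lem:OT}
Let $B'\Subset B$ be concentric balls inside the ambient ball of $U_i$. There is a constant $C$, independent of $m$, with the following property. For every holomorphic $f$ on $\pi^{-1}(B\cap X)$ that is square integrable for $e^{-W_i}dV$, there is a holomorphic map $F:B'\to H_i$ such that $F(x)=f$ on $Y_x$ for all $x\in B'\cap X$, and
\[
\sup_{w\in B'}\|F(w)\|_i^2\leq C\int_{\pi^{-1}(B\cap X)}|f|^2e^{-W_i}\,dV .
\]
\end{lemma}

\begin{proof}
In $\pi^{-1}(U_i)\times B$, the graph $\{w=\pi(y)\}$ is a closed submanifold. It is cut out by the bounded functions $w-\pi(y)$, whose Jacobian in $w$ is $1$. By (b), $\ddc W_i+\Ric(dV)\geq0$. After removing a general hyperplane of $\mathbb P^s$, the product becomes Stein.

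The Ohsawa--Takegoshi--Manivel theorem \cite{Man93,Dem12} extends $f$ from the graph to a holomorphic function $F(y,w)$, with an $L^2$ estimate for the weight $W_i(y)$. Its constant depends only on the number and the supremum of the defining functions. The function $F$ extends across the removed hypersurface, since it is locally square integrable. We conclude by the mean value inequality in $w$.
\end{proof}

We will use a standard consequence of Cartan's theorems and the open mapping theorem \cite{GR79}.

\smallskip\noindent(OM) Let $U$ be a closed reduced analytic subset of a ball. Let $\mathcal F\subseteq\cO_U^{\oplus N}$ be a coherent subsheaf generated by finitely many sections. Then $\mathcal F(U)$ is closed under locally uniform convergence. Moreover, the members of a locally bounded family in $\mathcal F(U)$ are combinations of the generators, with coefficients that are holomorphic on the ball and uniformly bounded on any prescribed smaller ball.

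\smallskip
The next result is the main step. What matters is that $K$ was fixed before $g$.

\begin{proposition}\label{prop:step}
Let $A>0$ and $g\in\cA(X)\cap\PSH(X,\gamma_1+A\omega)$. Suppose that $u\preceq(1+\delta)g$ for some $\delta>0$. For every large $m$ there is
\[
G_m\in\cA(X)\cap\PSH\big(X,\gamma_1+(1-\tfrac1{2K})A\omega\big)
\]
such that
\begin{align}
G_m&\preceq\tfrac1Kb_m+(1-\tfrac1K)g,\label{eq:upper}\\
G_m(y)&\geq\inf_{Y_x}b_m+\tfrac1m\zeta_{d+1}(x)-O(1)\qquad\text{whenever }x=\pi(y)\in Z_d.\label{eq:lower}
\end{align}
\end{proposition}

\begin{proof}
Let $g$ have type $(\fa,c)$, and take $m$ with $mc\in\mathbb N$. Constants that may depend on $m$ are written $C_m$.

\smallskip\noindent\textbf{Step 1: lifting to forms.}
Let $\mu:X'\to X$ be a log resolution of $\fa$ dominating $Y$, with $\fa\cO_{X'}=\cO_{X'}(-D)$. There is an integer $N_0$ such that, over each $\Omega_i$ and for all $N\ge0$,
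\begin{gather*}
\cR_L\cap(\fa^{N+N_0}\otimes S_L)\subseteq\fa^N\cR_L,\\
\mu_*\cO_{X'}\big(-(N+N_0)D-jE\big)\subseteq\fa^NI^j\qquad(j=l,L).
\end{gather*}
The first inclusion is the Artin--Rees lemma for the Noetherian ring $\cO(\overline\Omega_i)$ \cite{Fri67}. For the second, put $\mathcal M_N:=\mu_*\cO_{X'}(-ND-jE)\subseteq I^j$. Relative Serre vanishing on the blow-up of $\fa$ gives $\mathcal M_{N+1}=\fa\mathcal M_N$ for large $N$.

Call a section of $\cO_X\otimes S_j$ \emph{admissible} if its coefficients lie in $\fa^{mc+N_0}$. Thus
\begin{equation}\label{eq:AR}
\text{admissible sections of }\cR_L\text{ lie in }\fa^{mc}\cR_L .
\end{equation}
Since $u\preceq(1+\delta)g$, for large $m$ the ideal $\cI(mu)$ vanishes along $(mc+2N_0)D$. Hence, for $j=l,L$, every section of $\pi_*(\cI(mu)(-jE))$ over a Stein open subset of a chart has an admissible lift under $\sigma_i$.

For $f\in H_i$ we can choose the lift linearly. Write $f$ in terms of generators of $\fa^{mc+N_0}I^L$, using the holomorphic coefficients of least $L^2$ norm on the ambient ball of $U_i'$. By (OM), this gives a continuous linear map $\Lambda_i:H_i\to\cO(U_i')\otimes S_L$ with admissible values and $\sigma_i\Lambda_if=f$.

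Let $(e_\nu)$ be an orthonormal basis of $H_i$, and let $\eta>0$ be a parameter. For $x=\pi(y)\in U_i'$, define a Hermitian form on $S_L^*$ by
\[
Q_i(y)(\xi):=e^{mg(y)}|\xi R(x)|^2+\eta\,e^{-m\phi_i(x)}\sum_\nu|\xi(\Lambda_ie_\nu(x))|^2,
\]
and put $\Psi_i:=\frac1m\log\det Q_i$. The sum over $\nu$ equals $\sup_{\|f\|_i\leq1}|\xi(\Lambda_if(x))|^2$ and converges locally uniformly. By the Cauchy--Binet formula,
\begin{equation}\label{eq:CB}
\det Q_i=\sum_{j=1}^r\eta^j\,e^{(r-j)mg-jm\phi_i}\,\Delta_j .
\end{equation}
Here $\Delta_j$ is the sum of the squared moduli of the determinants having $j$ columns $\Lambda_ie_\nu$ and $r-j$ columns $R_\beta$. There is no term $j=0$, because $\cR_L$ has rank $r-1$. By (c), $\Delta_1$ is generically nonzero. Each $\log\Delta_j$ is psh or $-\infty$, so
\begin{equation}\label{eq:pos}
\Psi_i\ \text{ is }\ \big(r\gamma_1+(r-1)A\omega\big)\text{-psh}.
\end{equation}

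\noindent\textbf{Step 2: comparing charts.}
Let $\kappa>0$. We claim that for $m$ large, and for $\eta$ small depending on $m$,
\begin{equation}\label{eq:compare}
\Psi_j\leq\Psi_i+2\kappa\qquad\text{over }\overline{U_i''}\cap\overline{U_j''}.
\end{equation}
By compactness it suffices to prove this near a given point $x_0$, on a neighbourhood independent of $m$.

Over a local ring, two surjections from the same finite free module onto a module differ by an automorphism. So near $x_0$ there is an invertible holomorphic matrix $M$ with $\sigma_jM=\sigma_i$ in degree $L$. Choose a small ball $B$ around $x_0$ in the $i$-th chart such that $B\cap X\Subset U_i'\cap U_j'$, the matrix $M$ is defined and invertible near $\overline B\cap X$, and $\phi_i-\phi_j$ oscillates by at most $\kappa/r$ on $B\cap X$.

Let $f\in H_j$ with $\|f\|_j\leq1$. Since $\rho_i-\rho_j$ is bounded, Lemma~\ref{lem:OT} gives $F:B'\to H_i$ with
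\[
\|F(x)\|_i^2\leq Ce^{m(\phi_j-\phi_i)(x)+m\kappa/r},\qquad x\in B'\cap X .
\]
Write $F(x)=\sum c_\nu(x)e_\nu$, so that $f(x)=\sum c_\nu(x)e_\nu(x)$. Then
\[
\mathfrak r(x):=\Lambda_jf(x)-M(x)\sum_\nu c_\nu(x)\Lambda_ie_\nu(x)
\]
is an admissible section of $\ker\sigma_j$, bounded by $C_m$ uniformly in $f$. By \eqref{eq:AR} and (OM), on a fixed smaller ball we have
\[
|\xi(\mathfrak r)|^2\leq C_me^{mg}|\xi R^{(j)}|^2,
\]
where the superscript indicates the chart. Moreover $|\xi R^{(j)}|^2\leq C|\xi MR^{(i)}|^2$, because $M$ maps $\ker\sigma_i$ onto $\ker\sigma_j$.

Take the supremum over $f$, and choose $\eta$ small enough to absorb $C_me^{-m\phi_j}$. We obtain
\[
Q_j(\xi)\leq Ce^{m\kappa/r}\,Q_i(\xi M),
\]
with $C$ independent of $m$. Taking determinants gives $\Psi_j\leq\Psi_i+\kappa+C/m$, which proves \eqref{eq:compare}.

\smallskip\noindent\textbf{Step 3: gluing.}
Choose smooth functions $0\leq\chi_i\leq1$, compactly supported in $U_i''$, such that the sets $\{\chi_i=1\}$ cover $X$. Fix $\kappa$ with $3\kappa\,\ddc\chi_i\geq-A\omega/2$, and then take $m,\eta$ as in Step 2. As in \cite{Dem92}, put
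\[
\Psi(y):=\max_{i:\ \pi(y)\in U_i''}\big(\Psi_i(y)+3\kappa\chi_i(\pi(y))\big),\qquad
G_m:=\Big(1-\frac rK\Big)g+\frac1K\Psi .
\]
By \eqref{eq:compare}, the $i$-th term can be omitted near $\partial U_i''$. Hence $\Psi$ is $(r\gamma_1+(r-\frac12)A\omega)$-psh by \eqref{eq:pos}, and $G_m$ has the required positivity.

Let $\mathfrak F_i\subseteq\cO_{U_i'}$ be the ideal generated by $\fa^{(r-j)mc}$ times the determinants occurring in $\Delta_j$, for $1\leq j\leq r$. Then $\Psi_i$ locally has type $(\mathfrak F_i,1/m)$. Indeed, locally finitely many of the determinants suffice to generate, which gives one inequality. The other follows from (OM), applied to combinations of the determinants with coefficients in the unit ball of $\ell^2$.

The integral closure of $\mathfrak F_i$ is coherent, and it consists of the germs $f$ with $|f|^2=O(e^{m\Psi})$ \cite{LT08}. So these closures glue to an ideal of $X$. Thus $\Psi$ and $G_m$ belong to $\cA(X)$.

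\smallskip\noindent\textbf{Step 4: the upper bound.}
Let $\mathsf M$ be one of the matrices occurring in $\Delta_j$. View $\sigma_i$ as a row vector, whose entries generate $\cO_Y(-LE)$. By Cramer's rule,
\[
(\det\mathsf M)\,\sigma_i=(\sigma_i\mathsf M)\operatorname{adj}\mathsf M .
\]
The nonzero entries of $\sigma_i\mathsf M$ come from the columns $\Lambda_ie_\nu$, and they lie in $\cI(mu)(-LE)$. The corresponding cofactors contain $j-1$ admissible columns. So $\det\mathsf M\in\cI(mu)\,\fa^{(j-1)mc}$ on $Y$. This gives $\Psi\preceq b_m+(r-1)g$, and hence \eqref{eq:upper}.

\smallskip\noindent\textbf{Step 5: the lower bound.}
By (c), choose finitely many sections $f_\nu$ of $\cI(mu)(-lE)$ over $\pi^{-1}(\Omega_i)$ that generate it over $\overline U_i$. Let $P_\nu\in\cO(\Omega_i)\otimes S_l$ be admissible lifts. For $y'=(x,[T])\in Y$ with $|T|=1$, the quantity $\sum|P_\nu(x)(T)|^2$ is comparable to $e^{mb_m(y')}$.

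We have $f_\nu p^J\in H_i$, and $P_\nu T^J-\Lambda_i(f_\nu p^J)$ is an admissible section of $\cR_L$. By \eqref{eq:AR}, over $\overline{U_i''}$ we get
\[
C_m\,Q_i(y)(\xi)\geq e^{mg(y)}|\xi R(x)|^2+\sum_{\nu,J}|\xi(P_\nu(x)T^J)|^2 .
\]
If $g(y)=-\infty$, then all $P_\nu(x)$ vanish, so $b_m=-\infty$ on $Y_x$ and \eqref{eq:lower} is trivial. Otherwise we apply Lemma~\ref{lem:loj} to $q_\nu:=C_m^{-1}e^{-mg(y)/2}P_\nu(x)$, which is allowed by admissibility. For $x\in Z_d$ this gives
\[
\Psi(y)\geq rg(y)+K\Big(\inf_{Y_x}b_m-g(y)+\tfrac1m\zeta_{d+1}(x)\Big)-C_m ,
\]
which is \eqref{eq:lower}.
\end{proof}

\subsection{The iteration}

\begin{lemma}\label{lem:strata}
In Proposition~\ref{prop:step}, assume also that $u$ has matching traces. For every $m_0$ and $\delta'\in(0,1)$, there is a finite maximum $G$ of functions $G_m$ with $m\geq m_0$ such that $(1+\delta')u\preceq G$.
\end{lemma}

\begin{proof}
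We normalize $b_k\leq0$. We show, by descending induction on $d$, that some such $G$ and some $k$ satisfy
\[
(1+\delta')b_k\preceq G\quad\text{on }\pi^{-1}(Z_d).
\]
The case $d=n+1$ is empty. The case $d=0$ proves the lemma, since $u\preceq b_k$.

Assume the statement for $d+1$. The functions $e^{(1+\delta')b_k}$ and $e^G$ are comparable to H\"older continuous functions on $Y$. By the \L ojasiewicz inequality, the distance to $\pi^{-1}(Z_{d+1})$ is at most a constant times a positive power of $e^{\zeta_{d+1}}$. Comparing each point with a nearest point of this set, we find $c_1>0$ such that
\begin{equation}\label{eq:horn}
(1+\delta')b_k\preceq\max\{G,c_1\zeta_{d+1}\}\quad\text{on }Y .
\end{equation}
This also holds trivially when $Z_{d+1}=\emptyset$, and it persists when $k$ is increased.

Choose a large $m\geq m_0$ with $(1+\delta')/(mc_1)\leq\delta'/2$. Then increase $k$ so that Lemma~\ref{lem:fibre} applies to $m$ and $\delta'/2$. Let $x=\pi(y)\in Z_d$. If $G(y)\geq c_1\zeta_{d+1}(x)$, then \eqref{eq:horn} is the bound we want. Otherwise \eqref{eq:lower}, Lemma~\ref{lem:fibre} and \eqref{eq:horn} give
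\[
G_m(y)\geq\Big(1+\frac{\delta'}2+\frac{1+\delta'}{mc_1}\Big)b_k(y)-O(1)\geq(1+\delta')b_k(y)-O(1).
\]
So $\max\{G,G_m\}$ works for $Z_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $(g,A)$ satisfy the hypotheses of Proposition~\ref{prop:step}. Take $G$ from Lemma~\ref{lem:strata}, with $m_0$ large and $\delta'$ small and rational. Put $g':=(1+\delta')^{-2}G$, so that $u\preceq(1+\delta')g'$. For $\delta'$ small enough, the pair $(g',(1-\frac1{3K})A)$ satisfies the same hypotheses. By \eqref{eq:upper} and (A), we can also arrange
\[
g'^{\An}-u^{\An}\leq\big(1-\tfrac1K\big)(g^{\An}-u^{\An})+\tfrac\varepsilon K\qquad\text{on }S .
\]
Start with $g=0$ and any $A>0$ such that $\gamma_1+A\omega\geq0$. After finitely many repetitions we have $A\leq\varepsilon$, and $g^{\An}-u^{\An}\leq2\varepsilon$ on $S$.
\end{proof}

\section{The comparison theorem and the envelope property}\label{sec:main}

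\subsection{Prescribing all Lelong numbers}

We need three facts from Bedford--Taylor theory for a smooth semipositive form $\beta$ that is generically positive but need not be closed \cite[\S\S1--2]{GL22}. Write $\beta_w^n:=(\beta+\ddc w)^n$ for a bounded $\beta$-psh function $w$.

First, this measure is local in the plurifine topology and does not charge pluripolar sets. Second, if $w\leq w'$, then $\beta_w^n\leq\beta_{w'}^n$ on $\{w=w'\}$. Third, let $f$ be bounded and quasi-psh, and let $P_\beta(f)$ be the largest $\beta$-psh function below $f$. Then $\beta^n_{P_\beta(f)}$ is carried by $\{P_\beta(f)=f\}$.

The K\"ahler case of the next theorem can be deduced from \cite[Lemma~2.1]{DXZ23}. The envelope in the proof comes from \cite[Lemma~4.3]{DDL21}; see \cite{Li26} for related Hermitian extensions of that work.

\begin{theorem}\label{thm:realize}
If $X$ satisfies \eqref{eq:V}, then $\Lbar(\theta)=\cL^+(\theta)$.
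\end{theorem}

\begin{proof}
By Lemma~\ref{lem:L}(ii) we may assume $X=Y$. Fix $h\in\Lbar(\theta)$ and $\varepsilon>0$, and put $\gamma:=\theta+2\varepsilon\omega$. We will show that $h\in\cL(\gamma)$.

Let $\mathcal G$ be the set of neat $(\theta+\varepsilon\omega)$-psh functions $g\in\cA(Y)$ with $h\ll g$. Use Lemma~\ref{lem:L}(iii) and (A), and then multiply by a rational number slightly less than $1$. This produces elements of $\mathcal G$ arbitrarily close to $h$ on any finite set. So $\mathcal G$ is directed downwards for $\preceq$, and $\inf_{\mathcal G}g^{\An}=h$.

For $g\in\mathcal G$ put
\[
V(g):=\sup\Big\{\int_{\{g>-\infty\}}(\gamma+\ddc f)^n:\ f\in\PSH(Y,\gamma),\ f=g+O(1)\Big\}.
\]
This is finite, by the upper bound in \eqref{eq:V} applied to $\max\{f,-t\}$ and a Hermitian form above $\gamma$. Let $V_0>0$ be the infimum in \eqref{eq:V} for the form $\varepsilon\omega$. Fix $b>1$, and choose $g\in\mathcal G$ with
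\begin{equation}\label{eq:nearmin}
V(g)<\inf_{\mathcal G}V+b^{-n}V_0 .
\end{equation}

\noindent\textbf{Claim.} For each $g'\in\mathcal G$ with $g'\preceq g$, there is $\chi\in\PSH(Y,\gamma)$ such that
\begin{equation}\label{eq:chi}
b^{-1}\chi^{\An}+(1-b^{-1})g^{\An}\leq g'^{\An}.
\end{equation}

On a log resolution $\mu:Y'\to Y$ of $g$, the current $\mu^*(\gamma+\ddc g)$ is the sum of an effective $\mathbb Q$-divisor and a smooth form $\beta\geq\varepsilon\mu^*\omega$. Every bounded $\beta$-psh function $w$ satisfies
\begin{equation}\label{eq:twosided}
V_0\leq\int_{Y'}\beta_w^n\leq V(g).
\end{equation}
The upper bound follows from the definition of $V(g)$. For the lower bound, the function $w_0:=P_{\varepsilon\mu^*\omega}(w)$ descends to a bounded $\varepsilon\omega$-psh function on $Y$, and $(\varepsilon\mu^*\omega+\ddc w_0)^n\leq\mathbf 1_{\{w_0=w\}}\beta_{w_0}^n\leq\beta_w^n$.

By \eqref{eq:nearmin}, some competitor $f$ for $V(g')$ has mass greater than $V(g)-b^{-n}V_0$. The function $w:=(f-g)\circ\mu$ is bounded above, so it extends to a $\beta$-psh function on $Y'$. Choose $t_0$ such that the mass of $w$ on $\{w>-t_0\}$ still exceeds $V(g)-b^{-n}V_0$. For $t>t_0$ put $w_t:=\max\{w,-t\}$. By locality and \eqref{eq:twosided},
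\begin{equation}\label{eq:smallmass}
\beta_{w_t}^n(\{w\leq-t_0\})<b^{-n}V_0 .
\end{equation}

Let $\psi_t:=P_\beta(bw_t)$. The function $\psi_t/b$ is $\beta$-psh and lies below $w_t$. Hence
\[
\beta_{\psi_t}^n\leq b^n\,\mathbf 1_{\{\psi_t=bw_t\}}\,\beta_{\psi_t/b}^n\leq b^n\,\mathbf 1_{\{\psi_t=bw_t\}}\,\beta_{w_t}^n .
\]
If $\sup\psi_t<-bt_0$, then the contact set lies in $\{w\leq-t_0\}$. In that case \eqref{eq:smallmass} gives $\int\beta_{\psi_t}^n<V_0$, contradicting \eqref{eq:twosided}. So $\sup\psi_t\geq-bt_0$ for all $t$, and $\psi_t$ decreases to a $\beta$-psh function $\psi\leq bw$. The sum $g\circ\mu+\psi$ descends to some $\chi\in\PSH(Y,\gamma)$ with $b^{-1}\chi+(1-b^{-1})g\leq f$. This proves the claim.

\smallskip
By (B), the solutions of \eqref{eq:chi} with $\sup\chi=0$ form a compact subset of $L^1$. These sets are nonempty and shrink as $g'$ decreases, so they have a common element $\chi_b$. The function $h_b:=b^{-1}\chi_b^{\An}+(1-b^{-1})g^{\An}$ lies in $\cL(\gamma)$ and satisfies
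\[
h+b^{-1}\chi_b^{\An}\leq h_b\leq h .
\]
By (B), $\chi_b^{\An}(v)$ is bounded in $b$ for each $v\in X^{\Div}$. Hence $h=\sup_bh_b\in\cL(\gamma)$.
\end{proof}

\subsection{Unibranch spaces}

\begin{proposition}\label{prop:structure}
Let $X$ be unibranch. Then $\varphi\mapsto\{\hat\varphi_\tau|_{X^{\Div}}\}_\tau$ is an isomorphism of ordered sets from $\PSH(X^{\An},\theta)$ onto the set of curves in $\Lbar(\theta)$. Its inverse sends $\{h_\tau\}_\tau$ to the unique psh extension of $\check h$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:hat}, the map is well defined, and it preserves and reflects the order. Every element of $\Lbar(\theta)$ is approximable, by Lemma~\ref{lem:L}(iii), Proposition~\ref{prop:unibranch} and Theorem~\ref{thm:approx}. Given a curve $\{h_\tau\}_\tau$, the function $h':=\sup_\tau h_\tau$ also lies in $\Lbar(\theta)$. So Lemma~\ref{lem:extend} extends $\check h$ to a psh function, and this function maps to $\{h_\tau\}_\tau$ by \eqref{eq:legendre}.
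\end{proof}

\begin{theorem}\label{thm:comparison}
Let $X$ be unibranch. For each $\psi\in\PSH^{\NA}(X,\theta)$, the function $\psi^{\An}$ has a unique extension in $\PSH(X^{\An},\theta)$. We have $\psi\leq\psi'$ if and only if $\psi^{\An}\leq\psi'^{\An}$. If $X$ satisfies \eqref{eq:V}, then every element of $\PSH(X^{\An},\theta)$ arises in this way.
\end{theorem}

\begin{proof}
Under \eqref{eq:curves} and Proposition~\ref{prop:structure}, the map $\psi\mapsto\psi^{\An}$ becomes the inclusion of the curves in $\cL^+(\theta)$ into the curves in $\Lbar(\theta)$. The last assertion follows from Theorem~\ref{thm:realize}.
\end{proof}

\begin{theorem}\label{thm:envelope}
$X$ is unibranch if and only if, for every $\theta$, each increasing net in $\PSH(X^{\An},\theta)$ that is bounded above converges pointwise on $X^{\Div}$ to an element of $\PSH(X^{\An},\theta)$.
\end{theorem}

\begin{proof}
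Let $X$ be unibranch and let $(\varphi_i)$ be such a net. For $\tau<\tau^+:=\sup_i\varphi_i(v_{\triv})$, the functions $\hat\varphi_{i,\tau}$ are defined for large $i$. On $X^{\Div}$ they increase to some $h_\tau\in\Lbar(\theta)$. The family $\{h_\tau\}_\tau$ is a curve, and exchanging suprema gives $\check h=\sup_i\varphi_i$ on $X^{\Div}$. Proposition~\ref{prop:structure} provides the limit. The converse is contained in Proposition~\ref{prop:sharp} below.
\end{proof}

\subsection{Spaces with several branches}

\begin{proposition}\label{prop:sharp}
Suppose that $X$ is not unibranch. Then there is $\psi\in\PSH^{\NA}(X,\omega)$ such that $\psi^{\An}$ has no extension in $\PSH(X^{\An},\omega)$, although it is the limit on $X^{\Div}$ of an increasing sequence of nonpositive elements of $\PSH(X^{\An},\omega)$.
\end{proposition}

\begin{proof}
Some point $x$ has a neighbourhood whose preimage in $Y$ is a disjoint union of open sets $Y_1,Y_2$, both meeting $Y_x$. Let $z$ be ambient coordinates centred at $x$. Let $\chi$ be a cut-off function with small support, equal to $1$ near $x$. Put $u:=c\chi\log|z|^2$ on $Y_1$ and $u:=0$ elsewhere. For small $c>0$ we have $u\in\PSH(X,\omega/2)$. The constant curve $h_\tau=u^{\An}$, $\tau<0$, defines an element $\psi$ with $\psi^{\An}=u^{\An}$.

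Let $v_j$ be the order of vanishing at a point of $Y_j\cap Y_x$. Then $u^{\An}(v_1)<0=u^{\An}(v_2)$. Suppose that $\phi\in\mathcal H(\gamma)$ dominates $u^{\An}$, for some $\gamma$. Since $\phi(tv_2)\geq0$ for all $t$, some term $g^{\An}+\lambda$ of $\phi$ has $g^{\An}(v_2)=0$ and $\lambda\geq0$. The ideal of $g$ is then trivial at $x$, so $\phi(v_1)\geq0$. Hence $u^{\An}$ has no psh extension.

Now take $\rho\in\PSH(X,\omega)$ of type $(I,c')$, and put $u_j:=u+\rho/j$ for $j\geq2$. Each $u_j$ has matching traces. Indeed, $\lambda_{u_j}=\infty$ on arcs contained in $E$, and every other arc is determined by its projection. By Theorem~\ref{thm:approx} and Lemma~\ref{lem:extend}, $u_j^{\An}$ extends to an element of $\PSH(X^{\An},\omega)$. These extensions are nonpositive and increasing by Lemma~\ref{lem:hat}(iii), and they converge to $u^{\An}$ on $X^{\Div}$.
\end{proof}

\begin{theorem}\label{thm:descent}
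Suppose that $X$ satisfies \eqref{eq:V}. A function $\varphi:X^{\An}\to[-\infty,\infty)$ lies in $\PSH(X^{\An},\theta)$ if and only if $\varphi\circ\pi\in\PSH(Y^{\An},\pi^*\theta)$ and $\varphi\leq\varphi'$ for some $\varphi'\in\PSH(X^{\An},\theta)$. When $\pi^*\theta$ is nef, the first condition implies the second.
\end{theorem}

\begin{proof}
The conditions are necessary, since nefness is preserved by pull-back. If $\pi^*\theta$ is nef, then constants are $\theta$-psh, which gives the last assertion.

Assume both conditions, and let $\{h_\tau\}_\tau$ be the curve attached to $\varphi\circ\pi$ by Lemma~\ref{lem:hat}. Each $h_\tau$ is defined on $Y^{\An}$ and is constant on the fibres of $Y^{\An}\to X^{\An}$. Fix a rational $\tau$ and $\varepsilon>0$. By Theorem~\ref{thm:realize} and Lemma~\ref{lem:L}(ii), there is $u\in\PSH(X,\theta+\varepsilon\omega)$ with $u^{\An}=h_\tau$ on $X^{\Div}$.

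Let $b_m$ be attached to $u$ as in (A). The functions $h_\tau$ and $\lim_jb_{j!}^{\An}$ agree on $Y^{\Div}$. By Lemma~\ref{lem:hat}(ii) and (iii), they agree on $Y^{\An}$. In particular $\lambda_u(\alpha)=-h_\tau(\ord_\alpha)$ for every arc $\alpha$, and this depends only on $\pi\circ\alpha$. So $u$ has matching traces, and Theorem~\ref{thm:approx} shows that $h_\tau$ is approximable.

Write $\varphi'$ as a decreasing limit of $\varphi_i'=\max_j(g_{ij}^{\An}+\lambda_{ij})\in\mathcal H(\theta+\varepsilon_i\omega)$. The functions $g_i:=\max_jg_{ij}$ are $(\theta+\varepsilon_i\omega)$-nef, and $g_i^{\An}(v)=\lim_{t\to\infty}t^{-1}\varphi_i'(tv)$. Thus the $g_i^{\An}$ decrease and dominate every $h_\tau$. Their limit $h'$ is therefore approximable and dominates the whole curve.

Lemma~\ref{lem:extend} now gives $\varphi''\in\PSH(X^{\An},\theta)$ equal to $\varphi$ on $X^{\Div}$. By Lemma~\ref{lem:hat}(iii) on $Y$, we have $\varphi''\circ\pi=\varphi\circ\pi$. Since $Y^{\An}\to X^{\An}$ is onto, $\varphi=\varphi''$.
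\end{proof}

\end{document}
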